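\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newcommand{\cont}{\mathfrak c}
\newcommand{\hh}{\mathfrak h}
\newcommand{\covN}{\operatorname{cov}(\mathcal N)}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
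\newcommand{\res}{{\restriction}}
\numberwithin{equation}{section}
\title[Separable quotients over Tychonoff spaces]
{The separable quotient problem for $C_p(X)$ and $C_k(X)$\protect\\over arbitrary Tychonoff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
We prove that the separable quotient problem for spaces of continuous functions on Tychonoff spaces is independent of ZFC, both for the pointwise and for the compact-open topology. In a model obtained by iterating Mathias and random forcing, $C_p(X)$ has an infinite-dimensional metrisable quotient, and $C_k(X)$ has an infinite-dimensional separable quotient, for every infinite Tychonoff space $X$. No compactness hypothesis and no large cardinal is needed. Under Martin's axiom, by contrast, there is an infinite countably compact space $X$ for which $C_k(X)=C_p(X)$ and every infinite-dimensional quotient of this space has density continuum. The positive result combines a construction of conditionally independent continuous functions, localisation at a random point, and a selection principle for asymptotically orthogonal sequences in Hilbert spaces.
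\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Tychonoff space. We write $C_p(X)$ and $C_k(X)$ for the space $C(X)$ of continuous real functions with the pointwise and the compact-open topology. By a theorem of Rosenthal and Lacey \cite{Rosenthal,Lacey}, $C_k(X)$ has an infinite-dimensional separable quotient when $X$ is infinite and compact. K\k{a}kol, Saxon and Todd \cite{KST} extended this to all barrelled spaces $C_k(X)$, and K\k{a}kol and Saxon \cite{KSaxon} left the general case open. The same question for $C_p(X)$ is studied in \cite{KSaxon,KS2018,SilberSobota}, and its version for metrisable quotients in \cite[Problem~2]{BKS2018}.

For $C_p(X)$ the answer is known to be positive if $X$ is not pseudocompact \cite{KSaxon}, contains an infinite discrete $C^*$-embedded set \cite{BKS2018}, or carries a finitely supported Josefson--Nissenzweig sequence \cite{BKS2019}. Recently Kania and K\k{a}kol \cite{KK} constructed from $\diamondsuit$ a compact counterexample, and proved a positive result for compacta of weight less than $\covN$. They obtained independence for compacta of weight $\aleph_1$ and left open the consistency of an unrestricted positive answer. Their example has no bearing on $C_k(X)$, which is a Banach space for compact $X$. We settle both problems for the class of all Tychonoff spaces.

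Quotients are always Hausdorff linear quotients, with the quotient topology. We put $\cont=2^{\aleph_0}$. The main result is as follows.

\begin{theoremA}
If ZFC is consistent, then it remains so after adding $\cont=\aleph_2$ and the following assertion. For every infinite Tychonoff space $X$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C_p(X)$ has an infinite-dimensional separable metrisable quotient;
\item $C_k(X)$ has an infinite-dimensional separable quotient.
\end{enumerate}
\end{theoremA}

The model is the extension of a model of CH by the countable support iteration of length $\omega_2$ in which Mathias forcing and random forcing alternate. We use only three of its properties. Two of them are inequalities for the distributivity number $\hh$ and the covering number $\covN$ of the null ideal. The third is the following \emph{orthogonal selection principle}.

\medskip
\noindent$(\OS)$\quad\emph{Let $H_n$, $n\in\N$, be finite-dimensional complex Hilbert spaces. Let $w^\alpha_n\in H_n$, $\alpha<\omega_1$, be vectors of norm at most one such that $\lim_n\langle w^\alpha_n,w^\beta_n\rangle=0$ whenever $\alpha\neq\beta$. Then there is an infinite $N\subseteq\N$ such that for every bounded sequence $(g_n)\in\prod_nH_n$ some $\alpha<\omega_1$ satisfies $\lim_{n\in N}\langle w^\alpha_n,g_n\rangle=0$.}
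\medskip

The point of the principle is that $N$ is chosen before $(g_n)$. The analytic part of the proof is the next theorem, whose proof involves no forcing.

\begin{theoremB}
Assume $\hh>\aleph_1$, $\covN>\aleph_1$ and $\OS$. Let $Y$ be an infinite subset of a Tychonoff space $X$. There are norm-one measures $\mu_n$ with pairwise disjoint finite supports in $Y$ such that $f\mapsto(\mu_n(f))_n$ is a continuous open map from $C_p(X)$ onto a linear subspace of $\R^\N$ containing $c_0$.
\end{theoremB}

The general problem cannot be reduced to compact spaces. Our next result gives a counterexample that has no infinite compact subspace. To our knowledge it is the first counterexample for $C_k(X)$ under any hypothesis.

\begin{theoremC}
Assume Martin's axiom. There is a dense countably compact subspace $X$ of $2^{\cont}$ all of whose compact subsets are finite, such that every infinite-dimensional quotient of $C_k(X)=C_p(X)$ has density $\cont$. In particular, no such quotient is separable.
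\end{theoremC}

Theorem~C applies under CH and with arbitrarily large continuum. Together with Theorem~A it gives the following.

\begin{theoremD}
If ZFC is consistent, then it neither proves nor refutes any of these statements:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every infinite-dimensional $C_p(X)$ has an infinite-dimensional separable quotient;
\item every infinite-dimensional $C_p(X)$ has an infinite-dimensional metrisable quotient;
\item every infinite-dimensional $C_k(X)$ has an infinite-dimensional separable quotient.
\end{enumerate}
The same holds when $X$ ranges over countably compact zero-dimensional spaces only.
\end{theoremD}

\subsection*{The argument and the r\^ole of the two forcings}
To get a metrisable quotient it is enough to find suitable disjointly supported measures $\mu_n$ for which the functions with $\mu_n(f)\to0$ are pointwise dense. A Josefson--Nissenzweig sequence has this property trivially. If there is no such sequence, random signs produce functions that are asymptotically not measurable with respect to any $\aleph_1$ functions given beforehand. Using $\hh>\aleph_1$, we arrange uncountably many of them so that their first two conditional moments depend only on one countable set of functions. We then localise at a random point of the metrisable cube determined by that set. This makes the conditional moments constant.

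The outcome is a sequence of probabilities $\mu_n$ and an uncountable family of complex continuous functions $w_\xi$ that vanish nowhere and are asymptotically orthogonal in $L_2(\mu_n)$. By $\OS$, after passing to a subsequence, every bounded function $g$ satisfies $\mu_n(w_\xi g)\to0$ for some $\xi$. Multiplication by $w_\xi$ does not change the zero set of $g$, and pointwise density follows.

Random reals give $\covN>\aleph_1$. Mathias reals give $\hh>\aleph_1$ and supply the set $N$ in $\OS$. Since random forcing lacks the Laver property, a separate argument is needed to show that $N$ still works at the end of the iteration.

\subsection*{Relation to earlier work}
The random-sign estimate comes from \cite{KSZProducts,SZ} and is used in the form given in \cite[Section~3]{KK}. That the absence of convergent convex block sequences of measures leads to nonseparable measures was shown by Haydon, Levy and Odell \cite{HLO}. Our use of a point lying in uncountably many sets of positive measure is related to Plebanek's use of precalibres in \cite{Plebanek}. The Mathias step is modelled on the proofs of the consistency of Borel's conjecture \cite{Laver,Baumgartner}. The preservation argument follows the pattern used for outer measure in \cite{JS,BJ} and rests on the general iteration theorem in \cite{GK}. Theorem~C combines the generic-coordinate method of Hajnal and Juh\'asz \cite{HJ} with the clopen localisation of limit measures from \cite{KK}.

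Section~\ref{sec:prelim} contains the quotient criterion. Theorem~B is proved in Sections~\ref{sec:root} and~\ref{sec:local}, and Theorem~A in Sections~\ref{sec:pres} and~\ref{sec:model}. The counterexample is constructed in Section~\ref{sec:MA}. In Section~\ref{sec:final} we deduce Theorem~D and compare the general problem with the compact one.

\section{Duality and preliminary facts}\label{sec:prelim}

We identify $\N$ with $\omega$. The dual of $C_p(X)$ is the space $L(X)$ of finitely supported real measures on $X$, which we equip with the variation norm. For a closed linear subspace $Z\subseteq C_p(X)$, let $Z^\perp$ be its annihilator in $L(X)$. The dual of $C_p(X)/Z$ is $Z^\perp$, and the quotient topology is the weak topology defined by $Z^\perp$; see \cite[Chapter~8]{Jarchow}.

We write $N'\subseteq^*N$ if $N'\setminus N$ is finite. A family of infinite subsets of $\N$ is \emph{dense open} if every infinite set has a subset in the family and the family is closed under passing to infinite $N'\subseteq^*N$. The inequality $\hh>\aleph_1$ says that an intersection of $\aleph_1$ dense open families is dense open. It has two standard consequences \cite{Blass}. First, any $\aleph_1$ bounded scalar sequences converge along some infinite subset of any given infinite set. Secondly, $\mathfrak b>\aleph_1$, that is, any $\aleph_1$ functions in $\N^\N$ are eventually dominated by a single function.

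The inequality $\covN>\aleph_1$ implies that, for a Borel probability on a compact metrisable space, $\aleph_1$ null sets never cover a Borel set of positive measure. This is clear if the set contains an atom, and otherwise follows from the isomorphism theorem for nonatomic Borel probabilities.

We begin by fixing the points that will carry our measures.

\begin{lemma}\label{lem:bumps}
Every infinite subset $Y$ of a Tychonoff space $X$ contains points $x_j$, $j\in\N$, for which there are continuous $b_j:X\to[0,1]$ with $b_j(x_j)=1$ and $b_ib_j=0$ for $i\neq j$.
\end{lemma}
\begin{proof}
Let $V$ be open with $V\cap Y$ infinite. Two distinct points of $V\cap Y$ have open neighbourhoods in $V$ with disjoint closures. For one of these neighbourhoods, say $U$, the open set $V\setminus\overline U$ still contains infinitely many points of $Y$. Repeating this gives pairwise disjoint open sets meeting $Y$. Complete regularity provides the functions.
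\end{proof}

The following criterion is a variant of arguments in \cite{BKS2018,BKS2019}; compare the (sq)-sequences in \cite{SilberSobota}.

\begin{lemma}\label{lem:criterion}
Let $(x_j)$ be as in Lemma~\ref{lem:bumps}, and let $\mu_n\in L(X)$ have norm one and pairwise disjoint supports in $\{x_j:j\in\N\}$. Suppose that for every finite $F\subseteq X$ and $y\in F$ there is $f\in C(X)$ such that
\begin{equation}\label{eq:criterion}
f(y)\neq0,\qquad f=0\text{ on }F\setminus\{y\},\qquad \mu_n(f)\longrightarrow0.
\end{equation}
Then $Tf=(\mu_n(f))_n$ defines a continuous open map from $C_p(X)$ onto a subspace of $\R^\N$ containing $c_0$.
\end{lemma}
\begin{proof}
Put $g_n=\sum_j\operatorname{sign}(\mu_n(\{x_j\}))\,b_j$. Then $\|g_n\|_\infty=1$, $\mu_m(g_n)=\delta_{mn}$, and $g_mg_n=0$ for $m\neq n$. For $a\in c_0$ the series $\sum_na_ng_n$ converges uniformly, and $T$ maps its sum to $a$. So the range of $T$ contains $c_0$.

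Let $Z=\ker T$ and $\mu\in Z^\perp$. Only finitely many numbers $\mu(g_n)$ are nonzero, so
\[
\mu'=\mu-\sum_n\mu(g_n)\mu_n
\]
belongs to $L(X)$. If $Tf\in c_0$, then $f-\sum_n\mu_n(f)g_n\in Z$, which gives $\mu'(f)=0$. If $\mu'$ were nonzero, this would contradict \eqref{eq:criterion} for $F=\supp\mu'$. Therefore $Z^\perp=\Span\{\mu_n:n\in\N\}$. The quotient topology of $C_p(X)/Z$ is thus the one induced by $T$ from $\R^\N$.
\end{proof}

We shall apply $\hh>\aleph_1$ in the form of a recursion principle. It expresses the fact that $\mathcal P(\N)/\mathrm{fin}$ then adds no $\omega_1$-sequences.

\begin{lemma}\label{lem:recursion}
Assume $\hh>\aleph_1$. Let $W$ be a set and let $N_0\subseteq\N$ be infinite. Let $R(s,y,N)$ be a relation between sequences $s\in W^{<\omega_1}$, elements $y\in W$ and infinite sets $N\subseteq N_0$, which is preserved on passing to $N'\subseteq^*N$. Suppose that for all $s$ and $N$ there are $y$ and an infinite $N'\subseteq N$ with $R(s,y,N')$. Then there are $(y_\xi)_{\xi<\omega_1}$ and an infinite $N\subseteq N_0$ such that
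\[
R\bigl((y_\eta)_{\eta<\xi},y_\xi,N\bigr)\qquad(\xi<\omega_1).
\]
\end{lemma}
\begin{proof}
We construct maximal almost disjoint families $\mathcal A_\xi$ on $N_0$, with a label $y_\xi(A)\in W$ for each $A\in\mathcal A_\xi$. Suppose this has been done for $\eta<\xi$. The infinite subsets of $N_0$ that are almost contained in a member $A_\eta$ of each $\mathcal A_\eta$, $\eta<\xi$, form a dense open family on $N_0$. Such a set $A$ determines the sequence $s_\xi(A)=(y_\eta(A_\eta))_{\eta<\xi}$, and its infinite almost subsets determine the same sequence.

By hypothesis, densely many of these sets $A$ satisfy $R(s_\xi(A),y,A)$ for some $y$. Let $\mathcal A_\xi$ be a maximal almost disjoint family of such sets, each labelled by a corresponding $y$. Finally, use $\hh>\aleph_1$ to choose $N$ almost contained in some $A_\xi\in\mathcal A_\xi$ for every $\xi<\omega_1$, and put $y_\xi=y_\xi(A_\xi)$.
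\end{proof}

\section{Limit distributions and a countable root}\label{sec:root}

In this section and the next we assume $\hh>\aleph_1$ and $\covN>\aleph_1$. We fix a Tychonoff space $X$ and points $x_j$ as in Lemma~\ref{lem:bumps}. Until the proof of Theorem~B we also assume:
\begin{equation}\label{eq:noJN}
\begin{minipage}{0.82\textwidth}
no sequence of norm-one measures with pairwise disjoint finite supports in $\{x_j:j\in\N\}$ tends to zero on every bounded continuous function.
\end{minipage}
\end{equation}
Choose pairwise disjoint sets $S_n\subseteq\{x_j:j\in\N\}$ with $|S_n|=4^n$, and let $p_n$ be the uniform probability on $S_n$.

Let $B$ be the set of continuous functions $X\to[0,1]$. For $E\subseteq B$, let $\pi_E:X\to[0,1]^E$ be the evaluation map. We identify each $f\in E$ with the corresponding coordinate of the cube. In this way a continuous function on $[0,1]^E$ is also regarded as a function on $X$.

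An infinite set $N$ \emph{settles} $E$ if the measures $(\pi_E)_*p_n$ converge weak-star along $N$. We denote the limit by $\lambda^N_E$. It is unchanged on passing to $N'\subseteq^*N$, and its marginal on $[0,1]^D$ is $\lambda^N_D$ for $D\subseteq E$. If $|E|\leqslant\aleph_1$, then every infinite set has a subset settling $E$, because the polynomials in the coordinates with rational coefficients are dense in $C([0,1]^E)$.

We write $\Sigma_D$ for the $\sigma$-algebra generated by the coordinates in $D$. Measurability is understood modulo null sets of the limit measure. Every $\Sigma_E$-measurable real function is $\Sigma_D$-measurable for some countable $D\subseteq E$.

\begin{lemma}\label{lem:fresh}
Let $E\subseteq B$ have size at most $\aleph_1$ and let $N$ be infinite. There are $f\in B$ and an infinite $N'\subseteq N$ settling $E\cup\{f\}$ such that $f$ is not $\Sigma_E$-measurable with respect to $\lambda^{N'}_{E\cup\{f\}}$.
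\end{lemma}
\begin{proof}
Attach independent fair signs $\eps(x)$ to the points of $\bigcup_nS_n$, and put
\[
\sigma_n=4^{-n}\sum_{x\in S_n}\eps(x)\delta_x.
\]
For a bounded function $\varphi$ on $X$ we have $\E|\sigma_n(\varphi)|^2\leqslant4^{-n}\|\varphi\|_\infty^2$, so $\sigma_n(\varphi)\to0$ almost surely. Since $\covN>\aleph_1$, we may fix the signs so that $\sigma_n(P)\to0$ for every rational polynomial $P$ in members of $E$.

By \eqref{eq:noJN}, there are $f\in B$, $\delta>0$ and an infinite $N'\subseteq N$ with $|\sigma_n(f)|\geqslant\delta$ for $n\in N'$. Shrink $N'$ so that it settles $E\cup\{f\}$, with limit $\lambda$. As $|\sigma_n|=p_n$, every such $P$ satisfies
\[
\int|f-P|\,d\lambda=\lim_{n\in N'}p_n(|f-P|)
\geqslant\limsup_{n\in N'}|\sigma_n(f-P)|\geqslant\delta.
\]
These polynomials are dense in $L_1(\Sigma_E,\lambda)$, so $f$ is not $\Sigma_E$-measurable.
\end{proof}

Let $D\subseteq E\subseteq B$ be countable. We call $f\in B$ \emph{free over $(D,E)$ along $N$} if $N$ settles $E\cup\{f\}$ and, with respect to $\lambda^N_{E\cup\{f\}}$,
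\begin{enumerate}[label=(F\arabic*)]
\item $\E(f\mid\Sigma_E)$ and $\E(f^2\mid\Sigma_E)$ are $\Sigma_D$-measurable;
\item $f$ is not $\Sigma_E$-measurable.
\end{enumerate}
Condition (F2) means that $\E(f^2\mid\Sigma_E)>\E(f\mid\Sigma_E)^2$ on a set of positive measure. Freeness is preserved on passing to $N'\subseteq^*N$.

The next lemma shows that one countable set $D$ serves for all $E$.

\begin{lemma}\label{lem:root}
There are a countable $D\subseteq B$ and an infinite $N_0\subseteq\N$ with the following property. For every countable $E$ with $D\subseteq E\subseteq B$ and every infinite $N\subseteq N_0$, some $f\in B$ is free over $(D,E)$ along an infinite subset of $N$.
\end{lemma}
\begin{proof}
Say that $N$ \emph{blocks} $(D,E)$ if no function is free over $(D,E)$ along an infinite subset of $N$. This property passes to infinite almost subsets of $N$. Suppose that the lemma fails. Then, for every countable $D$, each infinite set has a subset blocking $(D,E)$ for some countable $E\supseteq D$. Lemma~\ref{lem:recursion} gives countable sets $E_\xi\subseteq B$, $\xi<\omega_1$, and an infinite $N$ such that, for every $\xi$,
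\[
D_\xi:=\bigcup_{\eta<\xi}E_\eta\subseteq E_\xi
\quad\text{and}\quad N\text{ blocks }(D_\xi,E_\xi).
\]

Apply Lemma~\ref{lem:fresh} to $E=\bigcup_{\xi<\omega_1}E_\xi$ and $N$, obtaining $f$ and $N'\subseteq N$. The functions $\E(f\mid\Sigma_E)$ and $\E(f^2\mid\Sigma_E)$ depend on countably many coordinates, so they are $\Sigma_{D_\xi}$-measurable for some $\xi$. By the tower property they are also the conditional expectations of $f$ and $f^2$ given $\Sigma_{E_\xi}$. Moreover, $f$ is not $\Sigma_{E_\xi}$-measurable. Thus $f$ is free over $(D_\xi,E_\xi)$ along $N'$, a contradiction.
\end{proof}

A second application of Lemma~\ref{lem:recursion}, now with $W=B$ and with $D,N_0$ from Lemma~\ref{lem:root}, gives the family we need.

\begin{proposition}\label{prop:free}
There are a countable $D\subseteq B$, functions $f_\xi\in B$ for $\xi<\omega_1$, and an infinite $N\subseteq\N$ such that each $f_\xi$ is free over $(D,D\cup\{f_\eta:\eta<\xi\})$ along $N$.\qed
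\end{proposition}

\section{Localisation and the proof of Theorem B}\label{sec:local}

The conditional moments in Proposition~\ref{prop:free} are only Borel functions on $[0,1]^D$, so subtracting them would destroy continuity. We concentrate the measures near a single point of the cube, which lets us subtract constants.

\begin{lemma}\label{lem:point}
Let $\nu$ be a Borel probability on a compact metrisable space $\Omega$. Let $G_\xi$, $\xi<\omega_1$, be Borel sets of positive measure, and let $\Phi$ be a family of at most $\aleph_1$ bounded Borel functions. There are a point $z$ belonging to uncountably many $G_\xi$ and nonnegative $h_k\in C(\Omega)$ with $\int h_k\,d\nu=1$ such that
\begin{equation}\label{eq:lebesgue}
\int|\varphi-\varphi(z)|\,h_k\,d\nu\longrightarrow0\qquad(\varphi\in\Phi).
\end{equation}
\end{lemma}
\begin{proof}
Fix a refining sequence of finite Borel partitions that generates the Borel $\sigma$-algebra. Let $P_k(z)$ be the cell of the $k$th partition containing $z$. For almost every $z$ all these cells have positive measure. For $\varphi\in\Phi$, martingale convergence applied to the functions $|\varphi-r|$, $r\in\mathbb Q$, shows that
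\begin{equation}\label{eq:cells}
\frac1{\nu(P_k(z))}\int_{P_k(z)}|\varphi-\varphi(z)|\,d\nu\longrightarrow0
\end{equation}
for almost every $z$.

For $\gamma<\omega_1$, let $U_\gamma$ have maximal measure among the unions of countably many sets $G_\xi$ with $\xi\geqslant\gamma$. If $\gamma<\gamma'$, then $U_{\gamma'}\setminus U_\gamma$ is null. The positive numbers $\nu(U_\gamma)$ are therefore nonincreasing, and so are constant from some $\gamma_0<\omega_1$ on. Hence $U_{\gamma_0}\setminus U_\gamma$ is null for all $\gamma\geqslant\gamma_0$.

Since $\covN>\aleph_1$, there is $z\in\bigcap_{\gamma\geqslant\gamma_0}U_\gamma$ whose cells have positive measure and at which \eqref{eq:cells} holds for all $\varphi\in\Phi$. This point lies in uncountably many $G_\xi$. Take for $h_k$ a continuous probability density within $2^{-k}$ of $\mathbf 1_{P_k(z)}/\nu(P_k(z))$ in $L_1(\nu)$.
\end{proof}

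\begin{proposition}\label{prop:orthogonal}
There are probabilities $\mu_k$ with pairwise disjoint finite supports in $\{x_j:j\in\N\}$, an uncountable $J\subseteq\omega_1$, and continuous functions $w_\xi:X\to\mathbb C$, $\xi\in J$, such that $0<|w_\xi|\leqslant2$ everywhere and
\[
\lim_k\mu_k(w_\xi\overline{w_\eta})=0\qquad(\xi,\eta\in J,\ \xi\neq\eta).
\]
\end{proposition}
\begin{proof}
Take $D$, $(f_\xi)$ and $N$ from Proposition~\ref{prop:free}, and put $E_\xi=D\cup\{f_\eta:\eta<\xi\}$. The set $N$ settles every $E_\xi$, and hence their union. Let $\lambda$ be the limit measure for this union, and let $\nu$ be its marginal on $\Omega=[0,1]^D$. By (F1), there are Borel functions $m_\xi,q_\xi:\Omega\to[0,1]$ with
\[
\E(f_\xi\mid\Sigma_{E_\xi})=m_\xi,\qquad
\E(f_\xi^2\mid\Sigma_{E_\xi})=q_\xi.
\]
By (F2), the set $G_\xi=\{q_\xi>m_\xi^2\}$ has positive $\nu$-measure. Apply Lemma~\ref{lem:point} to these sets and to $\Phi=\{m_\xi,q_\xi:\xi<\omega_1\}$. Put $J=\{\xi:z\in G_\xi\}$ and
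\[
w_\xi=\bigl(f_\xi-m_\xi(z)\bigr)+i\bigl(f_\xi^2-q_\xi(z)\bigr)\qquad(\xi\in J).
\]
Clearly $|w_\xi|\leqslant2$. A zero of $w_\xi$ would give $q_\xi(z)=m_\xi(z)^2$, which is excluded for $\xi\in J$.

Let $\eta<\xi$ belong to $J$. The function $\overline{w_\eta}h_k$ is $\Sigma_{E_\xi}$-measurable. Conditioning on $\Sigma_{E_\xi}$ and using \eqref{eq:lebesgue}, we obtain
\begin{equation}\label{eq:conditional}
\left|\int w_\xi\overline{w_\eta}h_k\,d\lambda\right|
\leqslant2\int\bigl(|m_\xi-m_\xi(z)|+|q_\xi-q_\xi(z)|\bigr)h_k\,d\nu
\longrightarrow0.
\end{equation}
All the functions $w_\xi\overline{w_\eta}h_k$ and $h_k$ are continuous on the cube. So, for fixed $k$, their $p_n$-integrals converge along $N$ to their $\lambda$-integrals. Since $\mathfrak b>\aleph_1$, there are $n_0<n_1<\cdots$ in $N$ such that $|p_{n_k}(h_k)-1|<2^{-k}$ for all $k$ and, for each pair $\eta<\xi$ in $J$,
\[
\left|p_{n_k}(w_\xi\overline{w_\eta}h_k)-\int w_\xi\overline{w_\eta}h_k\,d\lambda\right|<2^{-k}
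\]
for all sufficiently large $k$. Define $\mu_k(\varphi)=p_{n_k}(\varphi h_k)/p_{n_k}(h_k)$. This is a probability supported in $S_{n_k}$, and \eqref{eq:conditional} gives the asserted limits.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose the points $x_j$ in $Y$. If \eqref{eq:noJN} fails, a sequence witnessing the failure satisfies \eqref{eq:criterion}, with $f$ any bounded continuous function equal to one at $y$ and zero on $F\setminus\{y\}$.

Suppose that \eqref{eq:noJN} holds, and take $(\mu_k)$ and $(w_\xi)_{\xi\in J}$ from Proposition~\ref{prop:orthogonal}. Apply $\OS$ to the complex spaces $H_k=L_2(\mu_k)$ and the vectors $w_\xi/2\in H_k$, and let $N$ be the resulting set. Given a finite $F\subseteq X$ and $y\in F$, choose $g\in B$ with $g(y)=1$ and $g=0$ on $F\setminus\{y\}$. There is $\xi\in J$ such that $\mu_k(w_\xi g)\to0$ along $N$. Since $w_\xi(y)\neq0$, one of the functions $g\operatorname{Re}w_\xi$ and $g\operatorname{Im}w_\xi$ satisfies \eqref{eq:criterion} for the sequence $(\mu_k)_{k\in N}$.

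In both cases Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\section{Selection and preservation}\label{sec:pres}

We now prepare the consistency proof for $\OS$. The exceptional sets of vectors will be measured by a quantity that behaves well under unions, as Mathias forcing requires, and under averages, as random forcing requires.

\subsection{Slaloms in Hilbert space}
Let $\mathbb V$ be the countable set of finitely supported vectors in the closed unit ball of complex $\ell_2$ whose coordinates lie in $\mathbb Q+i\mathbb Q$. For finite $e\subseteq\mathbb V$ put
\[
\tau(e)=\inf\{\tr T:\ T\geqslant0\text{ has finite rank and }
\langle Ta,a\rangle\geqslant1\text{ for all }a\in e\},
\]
with $\inf\varnothing=\infty$. The infimum is unchanged if $T$ ranges over finite matrices with entries in $\mathbb Q+i\mathbb Q$. Hence the relation $\tau(e)\leqslant b$, for $b\in\N$, is arithmetical.

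Taking positive linear combinations of operators shows that, for $t_1,\ldots,t_r>0$,
\begin{equation}\label{eq:average}
\tau\Bigl(\Bigl\{a:\sum_{i:\,a\in e_i}t_i\geqslant1\Bigr\}\Bigr)
\leqslant\sum_{i=1}^rt_i\,\tau(e_i).
\end{equation}
In particular $\tau$ is subadditive; it is clearly monotone. If $\tau(e)<\infty$ and $a_1,\ldots,a_r\in e$ have Gram matrix $\Gamma$, then
\begin{equation}\label{eq:bessel}
r\leqslant\|\Gamma\|\,\tau(e).
\end{equation}
Indeed, the operator $S=\sum_i\langle\,\cdot\,,a_i\rangle a_i$ has norm $\|\Gamma\|$, and every admissible $T$ satisfies $r\leqslant\sum_i\langle Ta_i,a_i\rangle=\tr(TS)\leqslant\|S\|\tr T$.

A \emph{frame} is a sequence $F=(F_k)$ of finite subsets of $\mathbb V$. An \emph{$F$-slalom with constant $c\in\N$} is a sequence $e=(e_k)$ such that
\[
e_k\subseteq F_k,\qquad \tau(e_k)\leqslant2^{c(k+1)}\qquad(k\in\N).
\]
A sequence $w\in\mathbb V^\N$ \emph{avoids} $e$ if $w_k\notin e_k$ for all sufficiently large $k$.

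\subsection{The Mathias step}
Conditions of Mathias forcing are pairs $(s,A)$, where $s\subseteq\N$ is finite and $A$ is an infinite set lying above $s$. We use three standard facts \cite{Baumgartner,BJ}. The forcing is proper. It has pure decision: a finite list of alternatives can be decided by shrinking $A$ alone. It has the Laver property: each sequence in the extension whose terms belong to prescribed ground-model finite sets is captured by a ground-model sequence of sets of size at most $2^k$.

\begin{lemma}\label{lem:mathias}
In $V$, let $F$ be a frame and let $w^\alpha\in\prod_nF_n$, $\alpha<\omega_1$, satisfy $\lim_n\langle w^\alpha_n,w^\beta_n\rangle=0$ for $\alpha\neq\beta$. Let $N=\{n_0<n_1<\cdots\}$ be a Mathias real over $V$. In $V[N]$, for every countable family of $(F_{n_k})_k$-slaloms there is $\alpha<\omega_1$ such that $(w^\alpha_{n_k})_k$ avoids all of them.
\end{lemma}
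\begin{proof}
If the slaloms are $e^i$, with constants $c_i$, put $e_k=\bigcup\{e^i_k:i\leqslant k,\ c_i\leqslant k\}$. Then
\[
e_k\subseteq F_{n_k},\qquad\tau(e_k)\leqslant b_k:=(k+1)2^{k(k+1)},
\]
and it suffices to avoid $(e_k)$. Work in $V$ with a name $\dot e$ for such a sequence and a condition $(s,A)$.

For finite $t\subseteq A$ and $n\in A$ above $t$, the condition
\[
p_{t,n}=(s\cup t\cup\{n\},\,A\setminus(n+1))
\]
forces $\dot n_k=n$, where $k=|s|+|t|$. It therefore leaves only finitely many possibilities for $\dot e_k$. By pure decision and the usual fusion we may shrink $A$ so that every $p_{t,n}$ decides this value, say as $e_{t,n}$. Then $\tau(e_{t,n})\leqslant b_{|s|+|t|}$.

Let $\mathcal U$ be a nonprincipal ultrafilter containing $A$. Call $\alpha$ \emph{bad for $t$} if $\{n:w^\alpha_n\in e_{t,n}\}\in\mathcal U$. Suppose that $\alpha_1,\ldots,\alpha_r$ are distinct and bad for $t$. For infinitely many $n$, all the vectors $w^{\alpha_i}_n$ lie in $e_{t,n}$. Their Gram matrices have norm at most $1+o(1)$, so \eqref{eq:bessel} gives $r\leqslant b_{|s|+|t|}$. Thus only countably many ordinals are bad for some $t$. Fix an $\alpha<\omega_1$ that is not.

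Choose an infinite $A'\subseteq A$, one element at a time, so that $w^\alpha_n\notin e_{t,n}$ whenever $n\in A'$ and $t\subseteq A'\cap n$. At each step the admissible $n$ form a finite intersection of members of $\mathcal U$. The condition $(s,A')$ forces $w^\alpha_{\dot n_k}\notin\dot e_k$ for all $k\geqslant|s|$.
\end{proof}

\subsection{The iteration theorem}
We recall the preservation theorem in the form proved by Goldstern and Kellner \cite[Section~2]{GK}. Let $R_0\subseteq R_1\subseteq\cdots$ be arithmetical binary relations on $\N^\N$, with union $R$, and let $\mathcal C$ be the domain of $R$. Say that $\eta$ \emph{covers} a set $M$ if $x\mathrel R\eta$ for all $x\in M\cap\mathcal C$. Assume that $\mathcal C$ is closed, that every set $\{x:x\mathrel{R_j}\eta\}$ is closed, and that each countable set is covered by some $\eta$.

Let $\dot x^1,\ldots,\dot x^r$ be names, for a forcing $Q$, of elements of $\mathcal C$. An \emph{interpretation} of them under $p$ consists of reals $x^1,\ldots,x^r$ for which there are conditions $p\geqslant p_0\geqslant p_1\geqslant\cdots$ with $p_m\Vdash\dot x^i\res m=x^i\res m$ for all $i$. The forcing $Q$ is \emph{preserving} if the following holds. Let $M\prec H(\chi)$ be countable, with $\chi$ large and $Q\in M$, and let $\eta$ cover $M$. Let $p$, the names $\dot x^i$ and an interpretation $(x^i)$ under $p$ belong to $M$. Then some $M$-generic $q\leqslant p$ forces that $\eta$ covers $M[G]$ and that
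\begin{equation}\label{eq:interpretation}
x^i\mathrel{R_j}\eta\ \Longrightarrow\ \dot x^i\mathrel{R_j}\eta
\qquad(1\leqslant i\leqslant r,\ j\in\N).
\end{equation}

\begin{theorem}[{\cite[Section~2]{GK}}]\label{thm:GK}
A countable support iteration of proper forcings, each having a dense preserving suborder, has a dense preserving suborder.
\end{theorem}

We make the frame part of the objects being related, so that our relations have no parameters. Using recursive bijections, regard $x\in\N^\N$ as a number $c=x(0)$ followed by a sequence of pairs $(F^x_k,e^x_k)$ of finite subsets of $\mathbb V$. Regard $\eta\in\N^\N$ as a sequence of pairs $(F_k,w_k)$, where $F$ is a frame and $w\in\mathbb V^\N$. Let $\mathcal C$ be the closed set of those $x$ for which $e^x$ is an $F^x$-slalom with constant $c$. Put $x\mathrel{R_j}\eta$ if $x\in\mathcal C$ and, for every $k\geqslant j$,
\begin{equation}\label{eq:relation}
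F^x_l=F_l\text{ for all }l\leqslant k\quad\Longrightarrow\quad w_k\notin e^x_k.
\end{equation}
For $x\in\mathcal C$, the relation $x\mathrel R\eta$ thus holds exactly when $F^x\neq F$ or $w$ avoids $e^x$. The hypotheses of the theorem are satisfied: a countable set is covered by any $\eta$ whose frame differs from all the frames occurring in that set.

\begin{lemma}\label{lem:preserving}
Mathias forcing and random forcing are preserving for the relations \eqref{eq:relation}.
\end{lemma}
\begin{proof}
Let $Q$ be either forcing. Suppose that $F$ is a frame and that $p$ forces $\dot e$ to be an $F$-slalom with constant $c$. We first define a ground-model $F$-slalom $e^p$ with constant $c+2$.

For Mathias forcing, the Laver property gives $p'\leqslant p$ and, for each $k$, a list of at most $2^k$ possible values of $\dot e_k$, such that $p'$ forces every $\dot e_k$ to be on its list. We may discard the values with $\tau>2^{c(k+1)}$. Let $e^p_k$ be the union of the remaining ones. For random forcing, let
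\[
e^p_k=\{a\in F_k:\Pr(a\in\dot e_k\mid p)\geqslant2^{-k-2}\}.
\]
The name $\dot e_k$ takes finitely many values, so \eqref{eq:average} gives $\tau(e^p_k)\leqslant2^{k+2}2^{c(k+1)}$. In both cases the following holds for every $m$ and every $w\in\mathbb V^\N$:
\begin{equation}\label{eq:capture}
\begin{minipage}{0.82\textwidth}
if $w_k\notin e^p_k$ for all $k\geqslant m$, then some $p'\leqslant p$ forces $w_k\notin\dot e_k$ for all $k\geqslant m$.
\end{minipage}
\end{equation}
For Mathias forcing, the condition $p'$ above works for every $w$. For random forcing, remove from $p$ the events $w_k\in\dot e_k$, $k\geqslant m$. Their conditional probabilities have sum at most $1/2$.

Now take $M$, a real $\eta=(F,w)$ covering $M$, and names $\dot x^i$ with an interpretation $(x^i)$ in $M$. By elementarity we may take the witnessing sequence $(p_m)$ in $M$. After dropping its first term, $p_m$ decides the constants and the pairs with indices $k<m$.

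Suppose first that $F\notin M$. Each frame $F^{x^i}$ lies in $M$ and so differs from $F$. Choose $m$ so large that all of them differ from $F$ at an index below $m$, and let $q\leqslant p_m$ be $M$-generic. Condition \eqref{eq:relation} is then vacuous for $\dot x^i$ when $k\geqslant m$, and agrees with the condition for $x^i$ when $k<m$. This proves \eqref{eq:interpretation}. Since $q$ forces $M[G]\cap V=M$, it forces $F\notin M[G]$, and hence that $\eta$ covers $M[G]$.

Suppose next that $F\in M$, so that $w$ avoids every $F$-slalom in $M$. Define a name $\dot e\in M$ by
\[
\dot e_k=\bigcup\bigl\{e^{\dot x^i}_k:1\leqslant i\leqslant r,\
F^{\dot x^i}_l=F_l\text{ for all }l\leqslant k\bigr\}.
\]
The condition $p_0$ forces $\dot e$ to be an $F$-slalom with a fixed constant $c$. Choose the sequence $(e^{p_m})_m$ in $M$. The sets $\bigcup_{m\leqslant k}e^{p_m}_k$, $k\in\N$, form an $F$-slalom in $M$ with constant $c+3$. As $w$ avoids this slalom, there is $m$ such that $w_k\notin e^{p_m}_k$ for all $k\geqslant m$.

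By \eqref{eq:capture}, some $p'\leqslant p_m$ forces $w_k\notin\dot e_k$ for all $k\geqslant m$. For Mathias forcing we may take $p'\in M$ and extend it to an $M$-generic $q$. For random forcing, which is ccc, $q=p'$ is already $M$-generic. Condition \eqref{eq:relation} now holds for $\dot x^i$ when $k\geqslant m$, and agrees with the condition for $x^i$ when $k<m$. Again \eqref{eq:interpretation} follows.

It remains to see that $q$ forces $w$ to avoid each $F$-slalom in $M[G]$. For Mathias forcing, the Laver property and $M$-genericity show that such a slalom is contained termwise in an $F$-slalom from $M$. For random forcing, it has a name $\dot d\in M$, and some $u\in G\cap M$ forces $\dot d$ to be an $F$-slalom with a fixed constant. Since $w$ avoids $d^u\in M$, we have $\sum_k\Pr(w_k\in\dot d_k\mid u)<\infty$. By the Borel--Cantelli lemma, $u$ forces that $w$ avoids $\dot d$.
\end{proof}

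\section{Proof of Theorem A}\label{sec:model}

Let $V$ satisfy CH. Let $(P_\alpha,\dot Q_\alpha)_{\alpha<\omega_2}$ be the countable support iteration in which $\dot Q_\alpha$ is Mathias forcing for even $\alpha$, including limit $\alpha$, and random forcing for odd $\alpha$. Write $V_\alpha$ for the extension by $P_\alpha$.

We use the standard properties of such iterations of proper forcings of size $\cont$; see \cite{Baumgartner,BJ} and \cite[Section~11]{Blass}. Cardinals are preserved, and $V_{\omega_2}$ satisfies $\cont=\aleph_2$. Every $\omega_1$-sequence of reals in $V_{\omega_2}$ lies in some $V_\delta$ with $\delta<\omega_2$. For each $\delta$, the final model is an extension of $V_\delta$ by a countable support iteration of Mathias and random forcing.

\begin{proposition}\label{prop:model}
The model $V_{\omega_2}$ satisfies $\hh>\aleph_1$, $\covN>\aleph_1$ and $\OS$.
\end{proposition}
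\begin{proof}
Any $\aleph_1$ Borel null sets are coded in an intermediate model, and a later random real avoids them. So $\covN>\aleph_1$.

The argument for $\hh$ is the same as in the Mathias model \cite[Section~11.8]{Blass}. Let $\mathcal D_\xi$, $\xi<\omega_1$, be dense open families and let $A\subseteq\N$ be infinite. By the usual reflection argument, there is $\delta<\omega_2$ of cofinality $\omega_1$ such that $A\in V_\delta$ and every $\mathcal D_\xi\cap V_\delta$ belongs to $V_\delta$ and is dense open there. The forcing at stage $\delta$ is Mathias forcing. The image of its generic real under the increasing enumeration of $A$ is almost contained in a member of each $\mathcal D_\xi\cap V_\delta$. It therefore lies in every $\mathcal D_\xi$.

Let $H_n$ and $w^\alpha_n$ be as in $\OS$. Identify $H_n$ with the span of finitely many coordinate vectors of $\ell_2$. Choose a finite set $F_n\subseteq\mathbb V\cap H_n$ that is $2^{-n}$-dense in the unit ball of $H_n$. Moving $w^\alpha_n$ by at most $2^{-n}$ affects neither the hypothesis nor the conclusion of $\OS$, so we may assume $w^\alpha_n\in F_n$.

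The frame $F$ and the sequence $(w^\alpha)_{\alpha<\omega_1}$ belong to $V_\delta$ for some even $\delta<\omega_2$. Let $N=\{n_0<n_1<\cdots\}$ be the Mathias real added at this stage, and put
\[
F'=(F_{n_k})_k,\qquad v^\alpha=(w^\alpha_{n_k})_k.
\]
We claim that every $F'$-slalom in $V_{\omega_2}$ is avoided by some $v^\alpha$.

Work in $V_{\delta+1}$. By Theorem~\ref{thm:GK} and Lemma~\ref{lem:preserving}, the rest of the iteration has a dense preserving suborder $Q$. Let $p\in Q$, and let $\dot x$ be a $Q$-name for an element of $\mathcal C$ with frame $F'$. Choose a countable $M\prec H(\chi)$ containing $Q$, $p$ and $\dot x$. Lemma~\ref{lem:mathias} gives $\alpha$ such that $v^\alpha$ avoids all $F'$-slaloms in $M$. Then $\eta=(F',v^\alpha)$ covers $M$, so some $q\leqslant p$ forces that $\eta$ covers $M[G]$. In particular, $q$ forces that $v^\alpha$ avoids $e^{\dot x}$. The claim follows by density.

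Finally, let $(g_n)\in\prod_nH_n$ be a sequence in $V_{\omega_2}$ with $\|g_n\|\leqslant1$, and put
\[
e_k=\{a\in F_{n_k}:|\langle a,g_{n_k}\rangle|^2\geqslant2^{-k}\}.
\]
The operator $2^k\langle\,\cdot\,,g_{n_k}\rangle g_{n_k}$ shows that $\tau(e_k)\leqslant2^k$. Thus $e$ is an $F'$-slalom, and some $v^\alpha$ avoids it. For this $\alpha$ we have $\lim_{n\in N}\langle w^\alpha_n,g_n\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Work in $V_{\omega_2}$ and let $X$ be an infinite Tychonoff space. By Proposition~\ref{prop:model} and Theorem~B, $C_p(X)$ has a quotient isomorphic to an infinite-dimensional subspace of $\R^\N$. This proves (i).

If every compact subset of $X$ is finite, then $C_k(X)=C_p(X)$, and (ii) follows from (i). Otherwise let $K\subseteq X$ be infinite and compact. Every member of $C(K)$ extends to a continuous function on $X$ with the same supremum norm. Hence restriction is a continuous open surjection from $C_k(X)$ onto the Banach space $C(K)$. The latter has an infinite-dimensional separable quotient by the Rosenthal--Lacey theorem \cite{Rosenthal,Lacey}.
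\end{proof}

\section{A countably compact counterexample}\label{sec:MA}

Assume Martin's axiom. Then $\cont$ is regular, and any family of fewer than $\cont$ bounded real sequences converges along a common infinite set \cite{Blass}. We construct points $x_\gamma\in2^\cont$, $\gamma<\cont$, and put $X=\{x_\gamma:\gamma<\cont\}$. The enumeration is not required to be injective.

\subsection{The recursion}
A \emph{request} is an object of one of three kinds:
\begin{enumerate}[label=(\alph*)]
\item a function from a countable subset of $\cont$ into $\{0,1\}$;
\item an ordinal $\gamma<\cont$;
\item a sequence $(s_n)$ of real functions on $\cont$ with pairwise disjoint finite supports, such that $\|s_n\|_1=1$ and $\|s_n^+\|_1\geqslant1/2$.
\end{enumerate}
There are $\cont$ requests. Assign one to each stage $\alpha<\cont$ so that every request occurs at cofinally many stages. The request at stage $\alpha$ is \emph{active} if all ordinals involved in it are less than $\alpha$. Each request is active at cofinally many stages.

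At the beginning of stage $\alpha$, the restrictions $x_\gamma\res\alpha$ are known for all $\gamma<\alpha$. We first define $x_\alpha\res\alpha$. If the request is not active, this restriction is arbitrary. For an active request of kind (a), let it extend the given function. For kind (b), put $x_\alpha\res\alpha=x_\gamma\res\alpha$.

For an active request of kind (c), note that $C(2^\alpha)$ has density less than $\cont$. So there are an infinite set $N_\alpha$ and positive measures $\lambda^\pm_\alpha$ on $2^\alpha$ such that
\begin{equation}\label{eq:MAlimits}
\sum_\gamma s_n^\pm(\gamma)\delta_{x_\gamma\res\alpha}
\xrightarrow{w^*}\lambda_\alpha^\pm\qquad(n\in N_\alpha).
\end{equation}
The measure $\lambda_\alpha^+$ has mass at least $1/2$. Choose $x_\alpha\res\alpha$ in its support.

Such a stage imposes a requirement on all later coordinates. Let $D\subseteq2^\alpha$ be clopen, let $I\subseteq[\alpha,\cont)$ be finite, and let $u,v\in2^I$. Call $\gamma\in\supp s_n$ \emph{marked} if $s_n(\gamma)>0$ and $x_\gamma\res\alpha\in D$. Let $N_\alpha(D,u,v)$ be the set of $n\in N_\alpha$ such that
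\[
x_\gamma\res I=
\begin{cases}
u&\text{for all marked }\gamma\in\supp s_n,\\
v&\text{for all other }\gamma\in\supp s_n.
\end{cases}
\]
We require that
\begin{equation}\label{eq:promise}
\text{all the sets }N_\alpha(D,u,v)\text{ be infinite.}
\end{equation}
This holds for $I=\varnothing$.

To finish a stage $\beta$, we define $x_\gamma(\beta)$ for all $\gamma\leqslant\beta$. Consider the ccc poset of finite partial functions from $\beta+1$ to $\{0,1\}$. Take a stage $\alpha\leqslant\beta$ with an active request $(s_n)$ of kind (c), and $D,I,u,v$ as above with $I\subseteq[\alpha,\beta)$. Take also $i,j\in\{0,1\}$ and $m\in\N$. Consider the conditions that, for some $n\geqslant m$ in $N_\alpha(D,u,v)$, assign $i$ to the marked points of $\supp s_n$ and $j$ to its other points. They form a dense set, because $N_\alpha(D,u,v)$ is infinite and the supports are disjoint.

There are at most $|\beta|+\aleph_0<\cont$ such dense sets. Martin's axiom gives a total function $\gamma\mapsto x_\gamma(\beta)$ extending a member of each. If the request at $\beta$ is an active request $\gamma$ of kind (b), we work below a condition ensuring $x_\beta(\beta)\neq x_\gamma(\beta)$. This maintains \eqref{eq:promise} for sets $I$ with maximum $\beta$. As each $I$ is finite, limit stages need no further argument.

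\subsection{Properties of the space}
Requests of kind (a) ensure that $X$ projects onto every countable subproduct of $2^\cont$. In particular $X$ is dense. A continuous real function on a dense subspace of a product of separable metrisable spaces factors continuously through the projection of that subspace to a countable subproduct \cite{Arhangelskii}. Hence every $f\in C(X)$ extends continuously to $2^\cont$ and depends on countably many coordinates. We identify $C(X)$ with $C(2^\cont)$; this space has cardinality $\cont$. Requests of kind (b) give:
\begin{equation}\label{eq:twins}
\text{for all }x\in X\text{ and }\beta<\cont\text{ there is }y\in X\setminus\{x\}\text{ with }y\res\beta=x\res\beta.
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $\sigma_n\in L(X)$ have norm one and pairwise disjoint supports. There are $\alpha<\cont$ and $x\in X$ such that every $f\in C(2^\cont)$ with $\sigma_n(f)\to0$ is constant on
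\[
\Phi=\{y\in2^\cont:y\res\alpha=x\res\alpha\}.
\]
If $\sigma_n=\delta_{a_n}$ for all $n$, we may also require every point of $\Phi$ to be a cluster point of $(a_n)$.
\end{lemma}
\begin{proof}
After changing signs, $\|\sigma_n^+\|\geqslant1/2$. Choose one index for each point of the supports, and write $\sigma_n=\sum_\gamma s_n(\gamma)\delta_{x_\gamma}$. Then $(s_n)$ is a request of kind (c). Let $\alpha$ be a stage at which it is active, and put $x=x_\alpha$. We write points of $2^\cont$ as pairs $(z,u)\in2^\alpha\times2^{[\alpha,\cont)}$.

For clopen $D\subseteq2^\alpha$ and $u,v\in2^{[\alpha,\cont)}$, define a functional of norm at most one by
\[
\nu_{D,u,v}(f)=\int_Df(z,u)\,d\lambda_\alpha^+(z)
+\int_{2^\alpha\setminus D}f(z,v)\,d\lambda_\alpha^+(z)
-\int f(z,v)\,d\lambda_\alpha^-(z).
\]
Suppose that $f$ depends on finitely many coordinates, and let $I$ consist of those that are at least $\alpha$. By \eqref{eq:MAlimits}, $\sigma_n(f)\to\nu_{D,u,v}(f)$ along the infinite set $N_\alpha(D,u\res I,v\res I)$. Uniform approximation now gives
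\[
|\nu_{D,u,v}(f)|\leqslant\limsup_n|\sigma_n(f)|\qquad(f\in C(2^\cont)).
\]
If $\sigma_n(f)\to0$, then both $\nu_{D,u,v}$ and $\nu_{D,v,v}$ vanish at $f$. Subtracting them, we get
\[
\int_D\bigl(f(z,u)-f(z,v)\bigr)\,d\lambda_\alpha^+(z)=0
\]
for every clopen $D$. The integrand is continuous, so it vanishes on $\supp\lambda_\alpha^+$, and in particular at $z=x\res\alpha$. Since $u$ and $v$ are arbitrary, $f$ is constant on $\Phi$.

If $\sigma_n=\delta_{a_n}$, then $\lambda_\alpha^+$ is a weak-star limit of point masses and so is a point mass. Thus $a_n\res\alpha\to x\res\alpha$ along $N_\alpha$. The last assertion follows from \eqref{eq:promise} with $D=2^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma~\ref{lem:fibre}, every injective sequence in $X$ has a cluster point in $X$, and it has $2^\cont$ cluster points in the cube. So $X$ is countably compact. Since $|X|\leqslant\cont$, it has no infinite compact subset, and therefore $C_k(X)=C_p(X)$.

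Let $Q=C_p(X)/Z$ be an infinite-dimensional quotient. Then $Z^\perp$ is infinite dimensional. Prescribing zero mass at finitely many points imposes only finitely many linear conditions, so $Z^\perp$ contains a sequence $(\sigma_n)$ of norm-one measures with pairwise disjoint supports. Take $\alpha$ and $x$ from Lemma~\ref{lem:fibre}.

Let $\mathcal F\subseteq C(X)$ have size less than $\cont$. By regularity of $\cont$, there is $\beta\in[\alpha,\cont)$ such that all members of $\mathcal F$ depend only on coordinates below $\beta$. Choose $y$ as in \eqref{eq:twins}. Each $f\in Z$ is annihilated by all $\sigma_n$, and hence $f(x)=f(y)$. Thus $\delta_x-\delta_y$ induces a nonzero continuous functional on $Q$. It vanishes on the image of $\mathcal F$, so that image is not dense. The density of $Q$ is therefore at least $\cont$, and it is at most $|C(X)|=\cont$.
\end{proof}

\section{Relative consistency and the compact case}\label{sec:final}

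\begin{proof}[Proof of Theorem D]
All three statements hold in the model of Theorem~A. If ZFC is consistent, then so is ZFC with CH, and CH implies Martin's axiom. The countably compact zero-dimensional space of Theorem~C then refutes (i) and (iii). It also refutes (ii). Indeed, a metrisable quotient of $C_p(X)$ is separable, because $C_p(X)$ has countable cellularity.
\end{proof}

Martin's axiom with $\cont>\aleph_1$ implies $\hh>\aleph_1$ and $\covN>\aleph_1$. So Theorem~C shows that $\OS$ cannot be omitted from Theorem~B. The density in Theorem~C is also the largest possible: for any infinite $X$, the functions vanishing on a fixed countably infinite set form a closed subspace of $C_p(X)$ with an infinite-dimensional quotient of cardinality $\cont$.

The introduction to the preprint version of \cite{BKS2018} suggests reducing the general problem to compact subspaces, on the ground that $C_p(X)$ is barrelled when all compact subsets of $X$ are finite. Barrelledness of $C_p(X)$ is, however, equivalent to the finiteness of all \emph{functionally bounded} subsets \cite{BS}. It therefore fails for every infinite pseudocompact $X$, and Theorem~C shows that the reduction is not available.

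For compact spaces, Theorem~A includes the unrestricted positive assertion left open in \cite{KK}. It is not obtained by eliminating Efimov spaces: our model satisfies $\mathfrak b=\cont$, which yields such a space by a theorem of Dow and Shelah \cite{DowShelah}. We do not decide two further questions raised in \cite{KK}, namely whether CH alone gives a compact counterexample and whether a real-valued measurable continuum excludes one.

\end{document}
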